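# A Flow Approach to Fuzzy Sphere Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all Hermitian matrix solutions of the Weyl quantized sphere with a positive, nonconstant polynomial axial Poisson multiplier $\lambda$. Murray et al. proved that an irreducible solution with nondegenerate axial spectrum has matrix dimension $N\le d=\deg\lambda$, and left the degenerate case open. With no assumption on the spectrum, we identify the solutions with projection-valued flows on a finite graph and give a necessary and sufficient condition for a dimension to be admissible. The general bound is $N\le d\,\dim\ker(\hat X+i\hat Y)$. At fixed $\lambda$ and $\hbar$, the irreducible dimensions are at most $d$, at most $2d$, or unbounded, according to a count of paths in the graph. Nondegeneracy, and hence $N\le d$, is automatic if $d\le6$, if $N\le7$, or if $\max\lambda\le2\min\lambda$. The last two thresholds for nondegeneracy are optimal. We also prove that every pair $2\le N\le d$ is realized, and that a single multiplier at a single $\hbar$ can have irreducible solutions in every dimension $N\ge2$.

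## I. Introduction

Matrix quantization replaces the coordinates of a surface by Hermitian matrices and its Poisson brackets by commutators. The round sphere can be quantized in this way in every matrix dimension [1, 2]. For nonlinear brackets an operator ordering must be chosen, and the resulting equations may have few solutions or none. Determining which dimensions survive is a basic problem of fuzzy geometry.

Murray, Zhu, Hu, Yasumura, Kevrekidis and Phan [3] recently studied this problem for Weyl ordering on a sphere whose Poisson multiplier is a polynomial of degree $d\ge1$ in the axial coordinate. They proved the no-go bound $N\le d$ for irreducible solutions with nondegenerate axial spectrum, and found numerical evidence that solutions exist up to this bound. They also announced a degenerate example with $(N,d)=(35,34)$, and posed the problems of classifying such solutions and bounding their dimensions from below.

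Several earlier ideas bear on these problems. Directed graphs have been used to study other noncommutative surfaces [4–6]. In particular, Arnlind [5] obtained irreducible representations of all dimensions for a different algebra, from the periodic orbits of a Hénon map. Graphs on spectra are standard in the theory of semilinear operator relations [7], and partial isometries giving several decompositions of one space appear in separated graph algebras [8]. Euler forms determine the dimension vectors of simple representations of quivers and related algebras [9–11]. We know of no classification of the degenerate solutions of Ref. [3].

Here, we give that classification and use it to find the general form of the no-go theorem. Section II associates a finite graph with the quantization equations. Section III constructs all solutions from this graph and determines the admissible dimensions. Section IV derives bounds that assume nothing about the spectrum, and Section V gives examples that establish the optimality statements. We discuss what remains open in Section VI. All arguments are analytical, and the longer derivations are in the appendices.

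## II. A Path to Classification

We state the equations in Section II A and define their graph in Section II B. Equations (3) and (5)–(7) restate results of Ref. [3].

### A. Weyl Quantized Spheres with Axial Poisson Multiplier

Fix $R>0$, $\hbar>0$, and a real polynomial $\lambda(z)=\sum_k\lambda_kz^k$ of degree $d\ge1$ that is positive on $[-R,R]$. A *solution* is a triplet of Hermitian $N\times N$ matrices satisfying

$$
\begin{gathered}
\hat X^2+\hat Y^2+\hat Z^2=R^2\hat I,\qquad [\hat X,\hat Y]=2i\hbar\,\lambda(\hat Z)\hat Z,\\
[\hat Y,\hat Z]=2i\hbar\,S_\lambda[\hat X],\qquad [\hat Z,\hat X]=2i\hbar\,S_\lambda[\hat Y],
\end{gathered}\tag{1}
$$

where Weyl ordering gives

$$
S_\lambda[\hat A]=\sum_{k=0}^d\frac{\lambda_k}{k+1}\sum_{j=0}^k\hat Z^j\hat A\hat Z^{k-j}.\tag{2}
$$

Define $\ell=2\hbar\lambda$, $L(z)=\int_0^z\ell$, and $u_\pm(z)=z^2\pm z\ell(z)$. In terms of $\hat W=\hat X+i\hat Y$, Eq. (1) is equivalent to

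$$
\hat W\hat W^\dagger=R^2\hat I-u_-(\hat Z),\qquad \hat W^\dagger\hat W=R^2\hat I-u_+(\hat Z),\qquad [\hat Z,\hat W]=S_\ell[\hat W].\tag{3}
$$

We will often use

$$
u_+(z)+u_-(z)=2z^2,\qquad u_+(z)-u_-(z)=2z\ell(z).\tag{4}
$$

### B. From Matrices to a Spectral Graph

For $a<b$ in $[-R,R]$, we call $e:a\to b$ a *connection* if

$$
L(b)-L(a)=(b-a)^2\quad\text{and}\quad u_+(a)=u_-(b)<R^2.\tag{5}
$$

The common value $u_e=u_+(a)$ is its *level*. A point $v\in[-R,R]$ is a *source* if $u_-(v)=R^2$ and a *sink* if $u_+(v)=R^2$. Sources lie in $(-R,0)$ and sinks in $(0,R)$.

A *chain* is a path of connections from a source to a sink. The *spectral graph* $\Gamma$ is the union of all chains, and depends only on $\ell$ and $R$. Its vertices other than sources and sinks are called *interior*.

Let $H=(zL)'''=z\ell''+3\ell'$, a polynomial of degree $d-1$. Integration by parts gives

$$
\Phi(a,b)\equiv\int_a^b(b-z)(z-a)H(z)\,dz=(b-a)\big[a\ell(a)+b\ell(b)\big]-(a+b)\big[L(b)-L(a)\big].\tag{6}
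$$

This vanishes for a connection, so $H$ changes sign inside every connection. Therefore

$$
\text{every chain has at most } d \text{ vertices}.\tag{7}
$$

In Appendix A we show that $\Gamma$ has at most $d(d-1)$ edges.

Every solution lives on $\Gamma$. To see this, let $\hat\Pi_v$ be the spectral projections of $\hat Z$, whose spectrum lies in $[-R,R]$, and put $\hat W_{ba}=\hat\Pi_b\hat W\hat\Pi_a$. The commutator in Eq. (3) gives $(b-a)\hat W_{ba}=\bar\ell\,\hat W_{ba}$, where $\bar\ell>0$ is the mean of $\ell$ between $a$ and $b$. Evaluating $\hat W\hat W^\dagger\hat W$ in two ways gives $u_-(b)\hat W_{ba}=u_+(a)\hat W_{ba}$. Finally,

$$
\sum_b\hat W_{ba}^\dagger\hat W_{ba}=\big(R^2-u_+(a)\big)\hat\Pi_a,\qquad \sum_a\hat W_{ba}\hat W_{ba}^\dagger=\big(R^2-u_-(b)\big)\hat\Pi_b.\tag{8}
$$

Thus every nonzero block is a connection. By Eq. (8), nonzero blocks can be followed from any eigenvalue forward to a sink and backward to a source. All eigenvalues are therefore vertices of $\Gamma$, and all nonzero blocks are edges.

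## III. Flow Approach & Finding

### A. All Solutions from Projection Flows

A *projection flow* on $\mathbb C^\mu$ assigns orthogonal projections $\hat P_e$ and $\hat P_v$ to the edges and vertices of $\Gamma$, such that

$$
\hat P_v=\sum_{e\text{ into }v}\hat P_e,\qquad \hat P_v=\sum_{e\text{ out of }v}\hat P_e,\qquad \sum_{v\text{ source}}\hat P_v=\hat I.\tag{9}
$$

The first relation is omitted at sources and the second at sinks. The terms of each sum are mutually orthogonal, because their sum is a projection. Incoming and outgoing projections need not commute.

On the space $\bigoplus_v|v\rangle\otimes\hat P_v\mathbb C^\mu$, define

$$
\hat Z=\sum_v v\,|v\rangle\langle v|\otimes\hat P_v,\qquad \hat W=\sum_{e:a\to b}\sqrt{R^2-u_e}\;|b\rangle\langle a|\otimes\hat P_e.\tag{10}
$$

These matrices satisfy Eq. (3), by Eqs. (5) and (9). Appendix B proves the converse.

- **Classification theorem.** Every solution is unitarily equivalent to Eq. (10) for a projection flow with $\mu=\dim\ker\hat W$. The flow is unique up to unitary equivalence, and it is irreducible if and only if the solution is.

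The ranks $m_e$ and $m_v$ of the projections form an *integer flow* $m$, meaning nonnegative integers conserved at each interior vertex. Its total flux is $\mu$, and $N=\sum_vm_v$.

We identify a chain with the integer flow equal to one along it. By repeatedly following positive edges and subtracting, any integer flow can be written as a sum of $\mu$ chains. Equation (7) then gives, for every solution,

$$
\boxed{N\le d\cdot\dim\ker\hat W.}\tag{11}
$$

Also $\hat W^d=0$. An irreducible solution has connected support in $\Gamma$, so it has at most $d^2-d+1$ distinct axial eigenvalues, however large $N$ is.

### B. Admissible Matrix Dimensions

For two integer flows, define the Euler form

$$
\chi(m,m')=\sum_em_em'_e-\sum_{v\text{ interior}}m_vm'_v.\tag{12}
$$

- **Irreducibility criterion.** A nonzero integer flow $m$ gives the ranks of an irreducible solution if and only if

$$
\chi(m',m'')<0\quad\text{whenever } m=m'+m'' \text{ with nonzero integer flows } m',m''.\tag{13}
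$$

When this holds, the equivalence classes of such solutions form a manifold of real dimension $1-\chi(m,m)$. The criterion is a unitary counterpart of those in Refs. [9, 10], and we prove it directly in Appendix C.

The admissible dimensions are therefore exactly the numbers $\sum_vm_v$ for which $m\ne0$ satisfies Eq. (13). Given $\Gamma$, this is a finite check for each $N$.

## IV. No-Go Theorem without Spectral Non-Degeneracy

Our analysis has three steps:

- Show that degeneracy requires two chains to cross (Section IV A).
- Find what a crossing demands of $N$ and $\lambda$ (Section IV B).
- Determine how large $N$ can be when crossings occur (Section IV C).

### A. Crossing Chains

The intersection of two chains $C,C'$ is a disjoint union of paths, possibly single vertices. Each such segment contributes to $\chi(C,C')$ its number of sources and sinks, minus one. Thus $\chi(C,C)=1$. For $C\ne C'$, the number $-\chi(C,C')$ counts the common segments containing neither a source nor a sink.

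We call such a segment a *crossing*. The two chains merge at its first vertex $r$ and split at its last vertex $s\ge r$.

Consider an irreducible solution with $m=C_1+\dots+C_\mu$. If $\mu=1$, its spectrum is nondegenerate. If $\mu\ge2$, Eq. (13) with $m'=C_1$ shows that $C_1$ crosses some $C_j$, so the spectrum is degenerate. The theorem of Ref. [3] is therefore the case $\mu=1$ of Eq. (11).

### B. Constraints from a Crossing

Define the *valley depth* of the multiplier by

$$
\kappa(\lambda)=\max_{-R\le z_1\le z_2\le z_3\le R}\frac{\min\{\lambda(z_1),\lambda(z_3)\}}{\lambda(z_2)}\le\frac{\max\lambda}{\min\lambda},\tag{14}
$$

with all extrema taken on $[-R,R]$. It equals one for every monotone or single-peaked multiplier.

Let two crossing chains leave $s$ along $s\to x_1$ and $s\to x_2$, with $x_1<x_2$.

- **Dimension.** Both edges have level $u=u_+(s)$. By Eq. (4), a sink reached at this level sits at $\sqrt{(u+R^2)/2}$, so at most one $x_i$ is a sink. Counted with multiplicity, the two chains thus have at least three vertices after $s$. They likewise have at least three before $r$, and at least two in the crossing. Together they have at least eight.

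- **Valley depth.** By Eq. (5), the mean of $\ell$ is $x_1-s$ on $(s,x_1)$, and is $x_1+x_2-2s>2(x_1-s)$ on $(x_1,x_2)$. So $\ell$ rises by a factor greater than two to the right of $s$. In the same way, it falls by a factor greater than two to the left of $r$. Taking the lower of the two low points as $z_2$ gives $\kappa(\lambda)>2$.

- **Degree.** A crossing forces at least six sign changes of $H$, as shown in Appendix D. Hence $d\ge7$.

We conclude that for every irreducible solution,

$$
\boxed{\kappa(\lambda)\le2\ \text{ or }\ d\le6\ \text{ or }\ N\le7\quad\Longrightarrow\quad \hat Z\text{ is nondegenerate and }N\le d.}\tag{15}
$$

The first two hypotheses involve only the classical multiplier, and the first applies in every degree.

### C. Finite, Tame and Wild Multipliers

Let $i(v)$ count the paths in $\Gamma$ from sources to $v$, and $o(v)$ the paths from $v$ to sinks. Call $v$ a *junction* if both numbers are at least two. For fixed $\lambda$ and $\hbar$, exactly one of the following holds:

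- **Finite.** There is no junction. The irreducible solutions are the finitely many chains, and $N\le d$.
- **Tame.** There are junctions, and all have $i=o=2$. Besides the chains, the irreducible solutions form finitely many one-parameter families, with $\mu=2$ and $8\le N\le2d$.
- **Wild.** Some junction has $i\ge3$ or $o\ge3$. There are irreducible solutions for every $\mu\ge1$, so $N$ is unbounded.

The finite case follows because every vertex of a crossing is a junction.

In the tame case, $i$ is nondecreasing and $o$ is nonincreasing along a chain $C$. Its junctions, if any, therefore form a segment $\sigma$. A chain crossing $C$ differs from $C$ both before and after a vertex of $\sigma$. Since $i=o=2$ on $\sigma$, it must consist of the other path into $\sigma$, then $\sigma$, then the other path out. Thus $C$ has at most one crossing partner $C'$, and $\chi(C,C')=-1$.

By Eq. (13), an irreducible flow with $\mu\ge2$ must now be $kC+k'C'$, say with $k\ge k'$. Splitting off $C$ gives $k-1-k'<0$, so $k=k'$. Since $\chi(C+C',C+C')=0$, we need $k=1$. Conversely, any splitting of $C+C'$ is into two chains $D,D'$, and $0=2+2\chi(D,D')$. So Eq. (13) holds, and the family has dimension one. Its parameter is the familiar angle between two subspaces [12].

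In the wild case, take three paths $\gamma_i$ into the junction and two paths $\gamma'_j$ out of it; the opposite case is symmetric. Any two orthogonal decompositions $\hat I=\sum_{i=1}^3\hat A_i=\sum_{j=1}^2\hat B_j$ define a flow

$$
\hat P_e=\sum_{i:\,e\in\gamma_i}\hat A_i+\sum_{j:\,e\in\gamma'_j}\hat B_j .
$$

We recover $\hat A_i=\prod_{e\in\gamma_i}\hat P_e$, and similarly $\hat B_j$. The flow is therefore irreducible whenever the pair of decompositions is. Section V B supplies such a pair for every $\mu\ge2$.

## V. Beyond the Degree Bound

The bound $N\le d$ for nondegenerate solutions is exact. For every $2\le N\le d$, Appendix F constructs an $N$-dimensional irreducible solution with a multiplier of degree $d$ arbitrarily close to a constant. We now construct the tame and wild cases.

We may choose any convenient radius. Indeed, Eq. (3) is preserved when the matrices and $R$ are multiplied by $c>0$ and $\ell(z)$ is replaced by $c\,\ell(z/c)$.

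### A. Prescribing the Spectral Graph

For levels $0=u_0<u_1<\dots<u_k=R^2$, set $v_0=0$ and, for $1\le j\le k$, prescribe

$$
v_j=\sqrt{\frac{u_{j-1}+u_j}{2}},\qquad \ell(v_j)=\frac{u_j-u_{j-1}}{2v_j},\qquad L(v_j)=\sum_{i=1}^j(v_i-v_{i-1})^2.\tag{16}
$$

Then $0\to v_1\to\dots\to v_k$ is a path of connections ending at a sink. We call it an *arm* of length $k$. We also prescribe $\ell(0)=1$, $\ell(-v_j)=\ell(v_j)$ and $L(-v_j)=-L(v_j)$, which gives a mirror arm from a source to $0$. Several arms and their mirrors form a *star*.

Suppose the prescribed values of $\ell$, and the slopes of $L$ between neighboring nodes, lie in an open interval $J\subset(0,\infty)$. Appendix E shows that in every sufficiently large degree there is a polynomial $\ell:[-R,R]\to J$ with these data, whose graph $\Gamma$ has no other vertices. Taking $J=(0,\infty)$, we need only check that the prescribed values of $L$ increase.

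### B. One Multiplier for Every Matrix Dimension

Take $R^2=200$ and the three level sequences

$$
(0,200),\qquad(0,180,200),\qquad(0,196,198,200).
$$

Add the nodes $\pm5$, with $\ell(\pm5)=35$ and $L(\pm5)=\pm50$. These form a separate chain $-5\to5$. The positive nodes are:

| $v^2$ | $L(v)$ |
|---|---|
| $25$ | $50$ |
| $90$ | $90$ |
| $98$ | $98$ |
| $100$ | $100$ |
| $190$ | $90+(\sqrt{190}-\sqrt{90})^2$ |
| $197$ | $98+(\sqrt{197}-\sqrt{98})^2$ |
| $199$ | $L(\sqrt{197})+(\sqrt{199}-\sqrt{197})^2$ |

The values increase because $4<\sqrt{190}-\sqrt{90}<4.5$ and $\sqrt{197}-\sqrt{98}>4$. A positive polynomial multiplier with these data therefore exists.

Send $\alpha_j$ units of flow into $0$ along the mirror arm of length $j$, and $\beta_j$ units out along the arm of length $j$. Both vectors sum to $\mu$, and

$$
N=5\mu+(\alpha_3-\alpha_1)+(\beta_3-\beta_1),\qquad \chi(m',m'')=\alpha'\cdot\alpha''+\beta'\cdot\beta''-\mu'\mu''.\tag{17}
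$$

Equation (13) holds provided that

$$
\max_j\alpha_j+\max_j\beta_j\le\mu\quad\text{and some }\alpha_j=1.\tag{18}
$$

This inequality is known from free products of semisimple algebras [11]. To check sufficiency here, put $x=\alpha'/\mu'$, $y=\alpha''/\mu''$ and $t=\mu'/\mu$. Then

$$
x\cdot y+t(1-t)|x-y|^2=\sum_j\frac{\alpha_j}{\mu}\big[(1-t)x_j+ty_j\big]\le\frac{\max_j\alpha_j}{\mu}.
$$

An entry $\alpha_j=1$ forces $x\ne y$. Adding the corresponding inequality for $\beta$ gives $\chi(m',m'')<0$.

We now choose the flows:

- **$\mu=1$.** The chains give $N=2,\dots,7$.
- **$\mu=2k\ge2$.** Take $\alpha=(k,1,k-1)$ or its reverse. Take $\beta$ to be either of these vectors, or $(k,0,k)$.
- **$\mu=2k+1\ge3$.** Take $\alpha=(k,1,k)$. Take $\beta=(k,1,k)$, $(k,0,k+1)$, $(k-1,1,k+1)$, or a reverse of these.

For each $\mu\ge2$, these choices satisfy Eq. (18) and give all five values $5\mu-2\le N\le5\mu+2$. Hence, in every sufficiently large degree,

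$$
\boxed{\text{there is one pair }(\lambda,\hbar)\text{ with irreducible solutions for every }N\ge2.}\tag{19}
$$

The choices with $\beta_2=0$ also give the pairs of decompositions needed in Section IV C.

### C. Optimality of the Thresholds

- **Dimension eight occurs.** Keep only the first two arms above and their mirrors. By matching levels, any additional edge would join a negative node $a$ to a positive node $b$. This is impossible, since $L(b)-L(a)\le a^2+b^2<(b-a)^2$. So $\Gamma$ is exactly this star, and the multiplier is tame. One unit of flow on each arm gives a one-parameter family of degenerate irreducible solutions with $N=8$.

- **The factor two cannot be increased.** Take $R^2=6$ and the three arms $(0,2x^2,6)$ with $x=1,\,1+\delta,\,1+2\delta$. Their nodes are $x$ and $y=\sqrt{x^2+3}$, with
$$
\ell(x)=x,\qquad \ell(y)=\frac{3-x^2}{y},\qquad L(x)=x^2,\qquad L(y)=x^2+(y-x)^2 .
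$$
As $\delta\to0$, the values of $\ell$ and the slopes across the long gaps tend to $1$. The slopes across the short gaps tend to $2$; for the nodes $y$, use $dL(y)/dx=1$ and $dy/dx=1/2$ at $x=1$. We can thus take $J=(1-\epsilon,2+\epsilon)$ for any small $\epsilon>0$. For every $\kappa_0>2$, there is therefore a wild multiplier with $\max\lambda/\min\lambda<\kappa_0$.

## VI. Discussion & Conclusion

We have classified the Weyl quantized fuzzy spheres with positive nonconstant polynomial axial multiplier, including those with degenerate spectrum. The degree controls the length of each chain and the number of distinct axial eigenvalues. The matrix dimension also depends on how many chains can be coupled irreducibly. Equation (13) decides this exactly, and the largest possible number is one, two, or unbounded.

The large solutions of Eq. (19) do not approach the classical sphere, since their axial spectra stay in a fixed finite set. Finding irreducible solutions in every dimension is thus not by itself evidence of a classical limit.

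Some questions remain. We have not estimated the degrees of the multipliers in Section V, nor found the least degree at which $N>d$ occurs. It is at least $7$ by Eq. (15), and at most $34$ according to the example announced in Ref. [3]. We do not know how closely Eq. (11) can be approached by irreducible solutions with $\mu\ge2$. Our method also relies on axial symmetry, so general multipliers $\lambda(x,y,z)$ will need other ideas.

## Appendix A: Finiteness of the Spectral Graph

For $d=1$, $H$ is a nonzero constant and there are no connections. For $d\ge2$, every connection is a common zero of

$$
f=\frac{L(b)-L(a)}{b-a}-(b-a),\qquad g=\frac{\Phi(a,b)}{(b-a)^3}=\int_0^1t(1-t)H\big(a+t(b-a)\big)\,dt .
$$

These polynomials have degrees $d$ and $d-1$. The leading homogeneous part of $f$ vanishes only on the complex lines $b=\zeta a$ with $\zeta^{d+1}=1$ and $\zeta\ne1$. On such a line, the leading part of $\Phi$ is $2\ell_d(b-a)a^{d+1}$, where $\ell_d$ is the leading coefficient of $\ell$. This is nonzero for $a\ne0$.

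Hence $f$ and $g$ are coprime, and Bézout's theorem bounds the number of connections by $d(d-1)$.

## Appendix B: Derivation of Eq. (10)

**Partial isometries.** Suppose both $a$ and $a'$ connect to both $b$ and $b'$. As observed in Ref. [3], the alternating sum of the four equations $L(b)-L(a)=(b-a)^2$ gives $(a-a')(b-b')=0$.

For $b\ne b'$, the sum $\sum_a\hat W_{ba}\hat W_{b'a}^\dagger$ therefore has at most one nonzero term. The sum vanishes by Eq. (3), so every term does.

For fixed $a$, the positive matrices $\hat W_{ba}^\dagger\hat W_{ba}$ consequently have pairwise zero products. By Eq. (8), each is $R^2-u_+(a)$ times a projection. Hence $\hat S_e=\hat W_{ba}/\sqrt{R^2-u_e}$ is a partial isometry.

Write $V_v$ for the eigenspace of $\hat Z$ at $v$, possibly zero. By Eq. (8), the initial spaces of the outgoing $\hat S_e$ decompose $V_v$ orthogonally unless $v$ is a sink. The ranges of the incoming $\hat S_e$ do so unless $v$ is a source.

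**Transport to one space.** Order the interior vertices as $c_1<\dots<c_n$. Let $T_k$ consist of all sources and $c_1,\dots,c_k$, and let the *cut* $E_k$ be the set of edges leaving $T_k$. The cut $E_{k+1}$ arises from $E_k$ by replacing the edges into $c_{k+1}$ with those out of it. Every edge lies in a cut, and each chain meets each cut exactly once.

Identify $\mathbb C^\mu$ with $\bigoplus_{\text{sources}}V_v=\ker\hat W^\dagger$, so that $\mu=\dim\ker\hat W$. At sources let $\hat J_v:V_v\to\mathbb C^\mu$ be the inclusion. Define recursively

$$
\hat J_b=\sum_{e:a\to b}\hat J_a\hat S_e^\dagger,\qquad \hat P_e=\hat J_a\hat S_e^\dagger\hat S_e\hat J_a^\dagger,\qquad \hat P_v=\hat J_v\hat J_v^\dagger .
$$

Suppose the $\hat J_v$ are isometries for $v\in T_k$ and that $\sum_{e\in E_k}\hat P_e=\hat I$. This is true for $k=0$. For $b=c_{k+1}$, the terms of $\hat J_b$ are partial isometries whose initial spaces decompose $V_b$ and whose ranges are orthogonal. So $\hat J_b$ is an isometry, and $\hat P_b$ equals both the incoming and the outgoing sum of projections.

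This completes the induction, and the same argument with $E_n$ treats the sinks. Thus Eq. (9) holds. Since $\hat J_b\hat S_e\hat J_a^\dagger=\hat P_e$, the unitary $\bigoplus_v\hat J_v$ brings the solution to the form (10).

**Intertwiners.** An intertwiner of two flows $\hat P,\hat P'$ restricts to the vertex spaces and intertwines the solutions. Conversely, an intertwiner of solutions has blocks $\hat T_v$. For $e:a\to b$ and $\xi\in\operatorname{ran}\hat P_e$, they satisfy

$$
\hat T_b\xi=\hat P'_e\hat T_a\xi,\qquad \hat T_a\xi=\hat P'_e\hat T_b\xi .
$$

Hence $\hat T_a\xi=\hat T_b\xi\in\operatorname{ran}\hat P'_e$. By induction, every $\hat T_v$ is a restriction of $\hat T=\bigoplus_{\text{sources}}\hat T_v$. Each cut is an orthogonal decomposition, so $\hat T\hat P_e=\hat P'_e\hat T$.

This correspondence preserves products and adjoints. It therefore preserves unitary equivalence and irreducibility.

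## Appendix C: Derivation of Eq. (13)

**The space of flows.** Let $\mathcal F_m$ be the set of projection flows on $\mathbb C^\mu$ with ranks $m$. To build one, choose an orthogonal decomposition indexed by $E_0$. Then, at $c_1,c_2,\dots$ in turn, decompose the incoming space among the outgoing edges.

Thus $\mathcal F_m$ is an iterated bundle of complex flag manifolds. It is a compact connected real analytic manifold, with

$$
\dim\mathcal F_m=\mu^2+\sum_{v\text{ interior}}m_v^2-\sum_em_e^2=\mu^2-\chi(m,m).
$$

A polynomial in the matrix entries that is nonzero somewhere on $\mathcal F_m$ is nonzero on an open dense set. Irreducibility is such a condition: it says that the quadratic form $\sum_e\|[\hat G,\hat P_e]\|^2$ on traceless Hermitian $\hat G$ has nonzero determinant. The group $\mathrm{PU}(\mu)$ acts freely on the irreducible flows, so their quotient has dimension $1-\chi(m,m)$.

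**Sufficiency.** For a splitting $m=m'+m''$, let $\mathcal B$ be the manifold of triples consisting of a $\mu'$-dimensional subspace, a flow with ranks $m'$ on it, and a flow with ranks $m''$ on its orthogonal complement. Then

$$
\dim\mathcal B=2\mu'\mu''+\dim\mathcal F_{m'}+\dim\mathcal F_{m''}=\dim\mathcal F_m+2\chi(m',m'').
$$

The reducible flows are the images of the finitely many direct-sum maps $\mathcal B\to\mathcal F_m$. Under Eq. (13) these images have measure zero, so irreducible flows exist.

**Necessity.** Suppose $\mathcal F_m$ contains an irreducible flow, and let $m=m'+m''$ be a splitting.

*Step 1.* For a chain $C$, put $K_C=\bigcap_{e\in C}\operatorname{ran}\hat P_e$. Every other edge shares a cut with an edge of $C$, so its projection annihilates $K_C$. Thus $C$ occurs as a summand exactly when $K_C\ne0$.

Form this intersection edge by edge along $C$. Passing through $v$ to the next edge $e$ lowers the dimension by at most $m_v-m_e$. Hence

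$$
\dim K_C\ge\max\{0,\chi(C,m)\}.
$$

Equality holds if each next subspace is chosen in general position. The same statements apply to $m'$ and $m''$.

An irreducible flow with $\mu\ge2$ has $K_C=0$, so $\chi(C,m)\le0$. For each $C$, at least one of $\chi(C,m')$ and $\chi(C,m'')$ is therefore nonpositive. In the corresponding space, $K_C=0$ on the open dense set where $\det\sum_{e\in C}(\hat I-\hat P_e)\ne0$. There are finitely many chains, so we can choose $A\in\mathcal F_{m'}$ and $B\in\mathcal F_{m''}$ with no chain summand in common.

*Step 2.* Consider an irreducible summand of $B$ that is not a chain, with ranks $n$. The space $\mathcal F_n$ also contains a reducible sum of chains. Its irreducible part is thus a nonempty proper open subset of a connected space, and is not compact. It must contain infinitely many unitary orbits.

We can therefore replace this summand by an irreducible flow with the same ranks that does not occur in $A$. After these replacements, Schur's lemma shows that $A$ and $B$ have no nonzero intertwiner.

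*Step 3.* The differential of $\mathcal B\to\mathcal F_m$ at $A\oplus B$ is injective. Indeed, a vector in its kernel is a variation $\delta\hat\Pi$ of the projection onto the chosen subspace, with $[\delta\hat\Pi,\hat P_e]=0$ for all $e$. Such a variation is off-diagonal, so it intertwines $A$ and $B$ and vanishes.

If $\chi(m',m'')\ge0$, then $\dim\mathcal B\ge\dim\mathcal F_m$, so the map is a local diffeomorphism at this point. Its image contains an open set of reducible flows, contradicting the density of the irreducible ones.

## Appendix D: Sign Changes Forced by a Crossing

Let $s\to x_1$ and $s\to x_2$ be edges of level $u=s^2+s\ell(s)$, with $x_1<x_2$. Equation (4) gives $x_2\le\sqrt{(u+R^2)/2}$, so $x_1$ is not a sink.

The function $F(b)=\Phi(s,b)$ satisfies

$$
F(s)=F'(s)=F(x_1)=F(x_2)=0,\qquad F''(b)=(b-s)H(b).
$$

Thus $F'$ has at least three zeros in $[s,x_2)$, and $H$ changes sign at least twice in $(s,x_2)$. We need three refinements.

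**(i) If $-s\ell(s)<(x_1-s)(x_2-s)$, then $H$ takes the signs $-,+,-$ in this order on $(s,x_2)$.**

By Eq. (6), the function

$$
\phi(b)=\frac{b\,[L(b)-L(s)]-s\ell(s)(b-s)}{(b-s)^2}
$$

has derivative $F(b)/(b-s)^3$. Also $\phi(x_i)=x_i-s\ell(s)/(x_i-s)$, so the hypothesis gives $\phi(x_2)>\phi(x_1)$. Hence $F(\xi)>0$ for some $\xi\in(x_1,x_2)$.

It follows that $F'$ is negative somewhere in $(s,x_1)$, positive somewhere in $(x_1,\xi)$, and negative somewhere in $(\xi,x_2)$. Since $F'(s)=0$, the mean value theorem proves the claim.

**(ii) If $s\ge0$, then $H$ takes the signs $-,+,-,+$ in this order on $(s,R)$.**

By (i), it suffices to find a positive value of $H$ to the right of $x_2$. This is immediate if an edge lies in $[x_2,R]$. Otherwise $x_2$ is a sink, and a chain through $s\to x_1$ ends with an edge $a\to b$ where $x_1\le a<x_2$.

Levels increase at positive vertices, so $u_+(a)>u_-(a)\ge u\ge s^2$. By Eq. (4),

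$$
0<b^2-x_2^2=\tfrac12\big(u_+(a)-u\big)\le a^2-s^2 .
$$

Since $b+x_2>a+s$, this gives $0<b-x_2<a-s$. Along the chain, $L(a)-L(s)$ is a sum of squared steps and is at most $(a-s)^2$. Therefore

$$
\begin{aligned}
L(b)-L(x_2)&\le(a-s)^2+(b-a)^2-(x_2-s)^2\\
&=(b-x_2)^2-2(x_2-a)\big[(a-s)-(b-x_2)\big]<(b-x_2)^2 .
\end{aligned}
$$

A sink $v$ satisfies $v\ell(v)=R^2-v^2$. Equation (6) now gives $\Phi(x_2,b)>2(b-x_2)(R^2-b^2)>0$, so $H$ is positive somewhere in $(x_2,b)$.

**(iii) If $H$ changes sign only twice on $(s,R)$, its signs there are $-,+,-$.**

Both changes lie in $(s,x_2)$, so $x_2$ is a sink. Choose an edge $x_1\to y$. The changes must occur at some $z_1\in(s,x_1)$ and $z_2\in(x_1,y)$, and $y$ must be a sink.

Suppose $y\ge x_2$. Write $k_{ab}(z)=\max\{0,(b-z)(z-a)\}$. The ratio $k_{sx_2}/k_{sx_1}$ strictly increases on $(s,x_1)$, and $k_{sx_2}/k_{x_1y}$ is nonincreasing on $(x_1,y)$. Let $\rho_1$ and $\rho_2$ be their respective values at $z_1$ and $z_2$, and put

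$$
k=k_{sx_2}-\rho_1k_{sx_1}-\rho_2k_{x_1y}.
$$

Then $k$ is negative on $(s,z_1)$, nonnegative on $(z_1,z_2)$, and nonpositive afterwards. So $\int kH\ne0$, although $\Phi$ vanishes on all three edges. This is a contradiction.

Hence $y<x_2$. Both are sinks, so $u_+(x_1)<u=u_-(x_1)$. This forces $x_1<0$ and $x_1^2<u<x_2^2$. Consequently

$$
-s\ell(s)=s^2-u<(x_1-s)(-x_1-s)<(x_1-s)(x_2-s),
$$

and (i) applies.

**Conclusion.** Replacing $\ell(z)$ by $\ell(-z)$ sends each edge $a\to b$ to $-b\to-a$, and sends $H(z)$ to $-H(-z)$. It exchanges merges and splits. For a crossing from $r$ to $s$, we may therefore assume $s\ge0$.

By (ii), $H$ takes the signs $-,+,-,+$ on $(s,R)$. By the reflected form of (iii), on $(-R,r)$ it either changes sign at least three times or has the signs $+,-,+$. In both cases there are at least six sign changes in total, so $d-1\ge6$.

## Appendix E: Polynomial Multipliers with Prescribed Data

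**Existence.** This is a variant of monotone polynomial interpolation [13]. Let $z_1<\dots<z_n$ be the nodes, one of which is $0$.

Choose a continuous function $[-R,R]\to J$ with the prescribed node values and the prescribed mean on each gap. For instance, on each gap use a suitable constant, joined to the endpoint values by short linear ramps.

Approximate this function uniformly by a polynomial. Remove the errors in its node values and gap integrals by adding the derivative of a Hermite interpolation polynomial. The correction tends uniformly to zero with the errors, so the range stays in $J$.

For every sufficiently large $d$, adding a small multiple of

$$
\frac{d}{dz}\Big[z^{d+1-2n}\prod_j(z-z_j)^2\Big]
$$

makes the degree exactly $d$ without changing the data. The desired polynomials thus form a nonempty open subset of the affine space $\mathcal A$ of interpolants of degree at most $d$.

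**No additional vertices.** Take $d\ge2n+2$. By Hermite interpolation, the values of $L$ and $\ell$ at any two further points vary independently on $\mathcal A$.

If a chain has a vertex that is not a node, consider its first edge $a\to b$ having such an endpoint. Either $a$ is a node, or $a$ is a new source. All new vertices are nonzero.

- If one endpoint is new, its position determines both $L$ and $\ell$ there, by Eq. (5). This gives two independent conditions with one free parameter.
- If both are new, their positions determine $\ell(a)$, $\ell(b)$ and $L(b)-L(a)$, by Eq. (5) and the source condition. This gives three independent conditions with two free parameters.

The polynomials with an additional vertex therefore lie in a semialgebraic subset of $\mathcal A$ of positive codimension, which we can avoid.

## Appendix F: Exact Solutions for Every $2\le N\le d$

Set $\ell=h(1+\epsilon g)$ with $g=z^d+\sum_{j=1}^{N-1}c_jz^j$. We solve for $v_0,\dots,v_{N-1}$, $h$ and the $c_j$ in the equations

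$$
v_k-v_{k-1}=\frac{L(v_k)-L(v_{k-1})}{v_k-v_{k-1}},\qquad u_-(v_0)=u_+(v_{N-1})=R^2,\tag{F1}
$$

$$
\int_{v_{k-1}}^{v_k}(v_k-z)(z-v_{k-1})(zg''+3g')\,dz=0,\tag{F2}
$$

where $1\le k\le N-1$.

At $\epsilon=0$, Eq. (F1) does not involve the $c_j$. It is solved by the round fuzzy sphere,

$$
h=\frac{2R}{\sqrt{N^2-1}},\qquad v_k=\Big(k-\frac{N-1}{2}\Big)h .
$$

Its linearization reads $\delta v_k=\delta v_0+k\,\delta h$ and $\delta v_0=-\delta v_{N-1}=\frac{N-1}{2N}\delta h$. This has only the zero solution.

Equation (F2) is a square linear system for the $c_j$. A nonzero solution of the homogeneous system would give a nonzero polynomial $\sum_jj(j+2)c_jz^{j-1}$ of degree at most $N-2$ with $N-1$ sign changes. So this system is invertible too.

The full Jacobian at $\epsilon=0$ is thus block triangular and invertible, and the implicit function theorem gives solutions for all small $\epsilon\ne0$. Equations (6), (F1) and (F2) imply $u_+(v_{k-1})=u_-(v_k)$. By continuity, these levels remain below $R^2$ and $\ell$ remains positive on $[-R,R]$.

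The $v_k$ therefore form a chain. Equation (10) turns it into an irreducible $N$-dimensional solution with $\lambda=1+\epsilon g$, of degree exactly $d$, and $\hbar=h/2$.
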